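\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nt}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LW}{{}^L W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\red}{red}

\begin{document}
\title{Lifting points of local models via Bruhat paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which points in the special fiber of an Iwahori local model lift to a given discrete valuation ring, without extension of the residue field. For every split group and minuscule cocharacter, we show that a point lifts if and only if the ramification index exceeds an explicit number, computed from paths in the Bruhat graph. We deduce the optimal uniform bound in all classical types. It equals $g+1$ for $\GSp_{2g}$, which proves a conjecture of Qihang Li, and $\max(r,n-r)+1$ for $\GL_n$ in signature $(r,n-r)$. As an application, we find the ramification needed to lift abelian varieties of given $p$-rank with Iwahori level structure.
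\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we determine how much ramification is needed to lift a point from the special fiber of a \textit{local model}. Local models are projective schemes over a discrete valuation ring which have the same singularities as integral models of Shimura varieties with parahoric level. They were defined by means of lattice chains by de Jong (\cite{dJ}) and Rapoport--Zink (\cite{RZ}), and in group-theoretic terms by Pappas and Zhu (\cite{PZ}). In the linear and symplectic cases the two definitions agree, by the flatness theorems of G\"ortz (\cite{Go1,Go2}). Flatness implies that each point of the special fiber lifts to \emph{some} discrete valuation ring, but it does not say to which ones. Some condition is needed already for the modular curve of level $\Gamma_0(p)$: the origin of $xy=p$ lifts only if the ramification index is at least $2$.

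\medskip
The problem of lifting points without changing their residue fields was posed by Haines and Stroh, and was studied recently by Li (\cite{Li}). For each local model of a split $p$-adic group, Li proves that there is an integer $N$ such that all points over a finite field $k$ lift to every complete discrete valuation ring with residue field $k$ and ramification index at least $N$. The general argument gives no value for $N$. By explicit constructions, Li shows that the least such $N$ at Iwahori level satisfies
\[
\max(r,n-r)+1\le N\le n\ \text{ for }(\GL_n,(1^r,0^{n-r})),\qquad g+1\le N\le 2g\ \text{ for }(\GSp_{2g},(1^g,0^g)).
\]
In the symplectic case, Li proves that $N=g+1$ for $g\le 2$ and conjectures that this holds in every genus (\cite[Conjecture 4.12]{Li}).

\medskip
We work with a split reductive group $G$ over a complete discrete valuation ring $\cO$, a minuscule cocharacter $\mu$, and the associated Iwahori local model $M$. The special fiber of $M$ is a union of Schubert cells $C_w$, the Kottwitz--Rapoport strata. To each $w$ we attach an integer $\rho(w)$, the \textit{run number} (Definition \ref{defn:run}). It is the least number of increasing runs in a path between two explicit vertices of a labeled subgraph of the Bruhat graph of the finite Weyl group. Our main theorem is the following:

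\begin{thm}[Theorem \ref{thm:criterion}, Theorem \ref{thm:classical}]\label{thm:intro1}
Let $R$ be a complete discrete valuation ring over $\cO$, with ramification index $e$ and residue field $k$.
\begin{enumerate}
\item A point of $C_w(k)$ lifts to $M(R)$ if and only if $e\ge\rho(w)+1$.
\item Suppose that the root system of $G$ is irreducible and classical and that $\mu$ is not central. Then $M(R)\to M(k)$ is surjective if and only if $e\ge N(G,\mu)$, where $N(G,\mu)$ is given by
\[
\begin{array}{c|c|c|c|c}
\text{type} & A_{n-1} & B_n & C_n & D_n\ (n\ge 4)\\ \hline
\mu & \omega_r^\vee & \omega_1^\vee & \omega_n^\vee & \omega_1^\vee,\ \omega_{n-1}^\vee,\ \omega_n^\vee\\ \hline
N(G,\mu) & \max(r,n-r)+1 & n+1 & n+1 & n
\end{array}
\]
\end{enumerate}
In particular, Li's conjecture holds for all $g$.
\end{thm}

There is no assumption on $k$ or on the characteristic. Part (1) shows that liftability depends on $R$ only through $e$, and that it persists when $e$ increases. In part (2), the lower bounds in types $A$ and $C$ are due to Li. All entries of the table follow one rule: $N(G,\mu)-1$ is the largest number of nodes on a path in the Dynkin diagram starting at the node of $\mu$. In every type we prove that this rule gives a lower bound, and that the Coxeter number gives an upper bound. This yields $6\le N\le 12$ for $E_6$ and $7\le N\le 18$ for $E_7$. Part (1) reduces the exact value in these two cases to a finite computation, which we have not carried out. We do not treat non-minuscule cocharacters.

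\medskip
Li's explicit lifts are written down as matrices. Our approach is to replace a lift by a single flag over the fraction field of $R$, and to follow the reductions of this flag at $e+1$ equally spaced points on a segment in the Bruhat--Tits building. This is the method of folded galleries of Gaussent--Littelmann (\cite{GL}) and Parkinson--Ram--Schwer (\cite{PRS}), which builds on work of Deodhar (\cite{De}). The description of the strata by pairs of Weyl group elements is that of He and Lam (\cite{HL}), and in type $A$ our paths are chains in the order studied by Bergeron and Sottile (\cite{BS}). The new points are that the ramification index counts the runs of such a path, and the construction of paths with few runs.

\medskip
Through the local model diagram, the theorem applies to Shimura varieties. For Siegel modular varieties the bound can be refined in terms of the $p$-rank:

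\begin{thm}[Theorem \ref{thm:av}]\label{thm:intro2}
Let $k$ be a finite or algebraically closed field of characteristic $p$. A principally polarized abelian variety over $k$ of dimension $g$ and $p$-rank $f$, with Iwahori level structure at $p$ and auxiliary level structure away from $p$, lifts to every complete discrete valuation ring of characteristic zero with residue field $k$ and absolute ramification index at least $g-f+1$. For algebraically closed $k$, this bound is sharp for all $g$ and $f$.
\end{thm}

\subsection*{Roadmap}
In Section \ref{sec:def} we recall the local model, restate the lifting problem in terms of flags (\ref{lem:flag}), and define runs (\ref{defn:run}). Runs describe the intersections of Schubert cells for two Borel subgroups (\ref{lem:cells}). In Section \ref{sec:criterion} we prove the lifting criterion (\ref{thm:criterion}) and the bounds valid in all types (\ref{prop:lower}, \ref{prop:coxeter}).

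\medskip
In Section \ref{sec:classical} we interpret paths as motions of tokens. We then bound the run number in the symplectic case (\ref{prop:C}), in the linear case (\ref{prop:A}), and in the two orthogonal cases (\ref{prop:quadric}, \ref{prop:spin}). Only the first of these is needed for Li's conjecture. Section \ref{sec:av} contains the application to abelian varieties.

\subsection*{Notations and conventions}

\begin{nt}
We fix a uniformizer $\pi$ of $\cO$. The letter $R$ denotes a complete discrete valuation ring dominating $\cO$, with uniformizer $t$, fraction field $K$ and residue field $k$. The valuation of $\pi$ in $R$ is $e\ge 1$.
\end{nt}

\begin{nt}
We fix a split maximal torus and a Borel subgroup $T\subset B\subset G$, with roots $\Phi\supset\Phi^+$ and Weyl group $W$. Elements of $W$ are lifted to $G(\cO)$ without change of notation. We take $\mu$ dominant and put
\[
\Psi=\{\beta\in\Phi\mid\langle\beta,\mu\rangle=1\},\qquad \Phi_L=\{\beta\in\Phi\mid\langle\beta,\mu\rangle=0\},
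\]
so that $\Phi^+=\Psi\sqcup\Phi_L^+$. Let $L$ be the centralizer of $\mu$, let $W_L$ be its Weyl group, and let $B_L=B\cap L$. The unipotent subgroups with roots $\Psi$ and $-\Psi$ are $U$ and $U^-$. Thus $B=B_LU$, and $B_-:=B_LU^-$ is a second Borel subgroup. We write
\[
\LW=\{v\in W\mid v^{-1}\Phi_L^+\subset\Phi^+\}
\]
for the set of minimal representatives of $W_L\backslash W$. The longest elements of $W$ and $W_L$ are $w_0$ and $w_L$.
\end{nt}

\begin{nt}
We denote by $\red\colon (G/B)(K)=(G/B)(R)\to (G/B)(k)$ the reduction map.
\end{nt}

\section{Local Models and Bruhat Paths: Definitions and Basic Properties}\label{sec:def}
This section introduces the two objects compared in the main theorem. We first express liftability as a condition on flags, and then set up the combinatorics of paths.

\subsection{The local model}
Consider the affine Grassmannian over $\cO$ of $G$-torsors $\mathcal E$ on the affine line with coordinate $z$, equipped with a trivialization $\iota$ away from $z=\pi$. Since $\mu$ is minuscule, the Schubert scheme of type $\mu$ is the $G$-orbit of $\mu(z-\pi)$. It is isomorphic to $G/P$ with $P=LU^-$. Let $Y\to G/P$ be the $G/B$-bundle of triples $(\mathcal E,\iota,b)$, where $b$ is a $B$-reduction of $\mathcal E|_{z=0}$. On the generic fiber, $\iota$ trivializes $\mathcal E|_{z=0}$.

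\begin{defn}
The \textit{Iwahori local model} $M$ is the scheme-theoretic closure in $Y$ of the locus in the generic fiber where $\iota$ takes $b$ to the standard reduction.
\end{defn}

This description goes back to Gaitsgory (\cite{Ga}). It gives the local model of \cite{PZ}, because a torsor under the Iwahori group scheme over $\cO[z]$ used there is a $G$-torsor with a $B$-reduction along $z=0$.

For $g\in G(R)$ and $b\in(G/B)(R)$, let $[g,b]\in Y(R)$ be the trivial torsor with $\iota=g\mu(z-\pi)$ and reduction $b$. Each $R$-point of $Y$ has this form, and $g$ can be any representative of its image in $(G/P)(R)$. By definition,
\begin{equation}\label{eq:inM}
[g,b]\in M(R)\iff g\mu(-\pi)b=B\ \text{ in }(G/B)(K).
\end{equation}
Let $I\subset G(k[[z]])$ be the preimage of $B(k)$. The special fiber of $Y$ lies in the affine flag variety, where $[g,hB]$ corresponds to $gz^\mu hI$. It is the union of the cells
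\[
C_w=IwI/I,\qquad w=z^\nu u,\quad \nu\in W\mu,\ u\in W.
\]
From now on $w$ always denotes an element of this form. We call $w$ \textit{admissible} if $C_w$ meets $M$. The first assertion below is the reduction made in \cite[Lemma 2.2]{Li}.

\begin{lem}\label{lem:flag}
Either all points of $C_w(k)$ lift to $M(R)$, or none does. Let $w=z^\nu u$ and choose any $v\in W$ with $v\nu=\mu$. Then the points lift if and only if there is a flag $\ell\in(G/B)(K)$ with
\begin{equation}\label{eq:flag}
\red(\ell)=vB\quad\text{and}\quad\red(\mu(t)^{-e}\ell)=vuB.
\end{equation}
\end{lem}
\begin{proof}
The group $\{\gamma\in G(R[z])\mid\gamma(0)\in B(R)\}$ acts on $M(R)$ by changing $\iota$. Any point of $C_w(k)$ is obtained from $wI$ by a product of affine root elements $x_\alpha(cz^m)\in I$ with $c\in k$, and these lift to this group. So it suffices to consider the point $wI=v^{-1}z^\mu vuI$.

The lifts of this point to $Y(R)$ are the $[g,b]$ with $g\equiv v^{-1}$ and $b\equiv vuB$ modulo $t$. As $g$ varies, $\ell=g^{-1}B$ runs through all flags reducing to $vB$. By \eqref{eq:inM}, the lift lies in $M(R)$ exactly when $b=\mu(-\pi)^{-1}\ell$. Finally, $\mu(-\pi)$ and $\mu(t)^e$ differ by an element of $T(R)$, whose reduction fixes $vuB$.
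\end{proof}

\subsection{Paths and runs}
For $v\in W$ and $\beta\in\Psi$ with $v^{-1}\beta<0$, we draw an \textit{edge} $v\to s_\beta v$ with \textit{label} $\beta$. A \textit{path} is a directed path in this graph. Edges go down in the Bruhat order.

Equivalently, the edges leaving $v$ are the $v\to vs_\gamma$ with $\gamma\in\Phi^+$ and $\langle\gamma,\nu\rangle=-1$, where $\nu=v^{-1}\mu$. Such an edge has label $-v\gamma$, and it replaces $\nu$ by $s_\gamma\nu=\nu+\gamma^\vee$.

\begin{lem}\label{lem:order}
Let $s_{a_1}\cdots s_{a_m}$ be a reduced word for an element of $\LW$, where the $a_i$ are simple roots. The roots $\delta_i=s_{a_1}\cdots s_{a_{i-1}}(a_i)$ lie in $\Psi$, and $\delta_j-\delta_i\in\Phi_L^+$ implies $i<j$.
\end{lem}
\begin{proof}
The roots $\delta_1,\dots,\delta_j$ are the positive roots made negative by $x=s_{a_j}\cdots s_{a_1}$. Taking $j=m$ shows that none lies in $\Phi_L^+$. If $\eta=\delta_j-\delta_i\in\Phi^+_L$, then $x\delta_j<0$ and $x\eta>0$, so $x\delta_i<0$.
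\end{proof}

Fix a reduced word $s_{a_1}\cdots s_{a_d}$ for $w_Lw_0\in\LW$. The corresponding roots $\beta_1,\dots,\beta_d$ exhaust $\Psi$, and we order them by $\beta_1\prec\cdots\prec\beta_d$. By Lemma \ref{lem:order},
\begin{equation}\label{eq:order}
\beta,\beta'\in\Psi,\quad\beta'-\beta\in\Phi_L^+\quad\Longrightarrow\quad\beta\prec\beta'.
\end{equation}

\begin{defn}\label{defn:run}
A \textit{run} is a path, possibly empty, whose labels increase for $\prec$. Let $d(v,v')$ be the least number of runs whose concatenation is a path from $v$ to $v'$. It is $0$ if $v=v'$, and $\infty$ if there is no path. The \textit{run number} of $w=z^\nu u$ is
\[
\rho(w)=d(v,vu),\qquad\text{where $v\in\LW$ is the unique element with $v\nu=\mu$.}
\]
\end{defn}

Theorem \ref{thm:criterion} will show that $\rho(w)$ does not depend on the chosen reduced word.

\begin{rem}\label{rem:orth}
Two consecutive edges with orthogonal labels can be interchanged, because the reflections commute and each fixes the other label. Hence a path with pairwise orthogonal labels can be rearranged into a run. Similarly, an edge adjacent to a run can be absorbed into it, provided that its label is orthogonal to all labels of the run.
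\end{rem}

The next lemma is the standard computation with subexpressions, as in \cite{De}.

\begin{lem}\label{lem:cells}
Over any field $k$, the orbits $B(k)vB$ and $B_-(k)v'B$ in $(G/B)(k)$ meet if and only if there is a run from $v$ to $v'$.
\end{lem}
\begin{proof}
We compute in $G(k)$. Put $y_j=s_{a_j}\cdots s_{a_1}$ and $y=y_d=w_0w_L$. Then $B_-=y^{-1}By$, so the orbits meet if and only if $yv'\in ByB\cdot BvB$. We claim that $By_jB\cdot BvB$ is the union of the cosets $By_jxB$, where $x$ ranges over the endpoints of the runs from $v$ with labels among $\beta_1,\dots,\beta_j$.

This is clear for $j=0$. Since $y_{j-1}^{-1}a_j=\beta_j$, left multiplication by $s_{a_j}$ shortens $y_{j-1}x$ if and only if $x^{-1}\beta_j<0$. Moreover $y_{j-1}x=y_js_{\beta_j}x$. The multiplication rule for Bruhat cells therefore reads
\[
Bs_{a_j}B\cdot By_{j-1}xB=
\begin{cases}
By_jxB & \text{if }x^{-1}\beta_j>0,\\
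By_jxB\cup By_js_{\beta_j}xB & \text{if }x^{-1}\beta_j<0.
\end{cases}
\]
The claim follows by induction, and the case $j=d$ is the lemma.
\end{proof}

\section{The Lifting Criterion}\label{sec:criterion}
In this section we prove part (1) of Theorem \ref{thm:intro1}. We then derive the formal properties of run numbers and two bounds which hold in all types.

\subsection{Proof of the criterion}

\begin{thm}\label{thm:criterion}
The points of $C_w(k)$ lift to $M(R)$ if and only if $e\ge\rho(w)+1$.
\end{thm}
\begin{proof}
For $\ell\in(G/B)(K)$ and $m\ge0$, put $\ell_m=\red(\mu(t)^{-m}\ell)$.

\textit{Step 1. For $x\in W$, we have $\ell_m\in B_-(k)xB$ if and only if $\ell_{m+1}\in B(k)xB$.} Let $I_+,I_-\subset G(R)$ be the preimages of $B(k)$ and $B_-(k)$, and let $I_L\subset L(R)$ be the preimage of $B_L(k)$. We have the Iwahori factorizations
\[
I_+=U(R)\,I_L\,U^-(tR),\qquad I_-=U(tR)\,I_L\,U^-(R).
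\]
Since $\mu$ is minuscule, they give $\mu(t)I_+\mu(t)^{-1}=I_-$. The flags reducing into $B(k)xB$ form the orbit $I_+xB$, and those reducing into $B_-(k)xB$ form the orbit $I_-xB$. As $\mu(t)$ fixes $xB$, it maps the first orbit onto the second.

\textit{Step 2. Necessity.} Let $w=z^\nu u$, let $v\in W$ be any element with $v\nu=\mu$, and suppose that $\ell$ satisfies \eqref{eq:flag}. For $0\le m\le e-1$ define $v_m\in W$ by $\ell_m\in B_-(k)v_mB$. Then $v_0=v$, and $v_{e-1}=vu$ by Step 1. For $1\le m\le e-1$, Step 1 gives
\[
\ell_m\in B(k)v_{m-1}B\cap B_-(k)v_mB.
\]
By Lemma \ref{lem:cells} there is a run from $v_{m-1}$ to $v_m$. Hence $d(v,vu)\le e-1$.

\textit{Step 3. Sufficiency.} Now take $v\in\LW$ and assume $d(v,vu)\le e-1$. Choose $v=v_0,\dots,v_{e-1}=vu$ with consecutive terms joined by runs. We start from $\ell=vB$ and modify it once for each $m=1,\dots,e$. The $m$-th modification has the form
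\[
\ell\longmapsto\mu(t)^m\,b\,\mu(t)^{-m}\,\ell,\qquad b\in B(R).
\]
It multiplies $\ell_m$ by the reduction of $b$, and it multiplies each $\ell_j$ with $j<m$ by an element of $B_L(k)$. So it preserves the $B_-(k)$-orbit of $\ell_j$ for $j<m$. It also preserves $\ell_0=vB$, since $B_L$ fixes $vB$ when $v\in\LW$.

Before the $m$-th modification we have $\ell_{m-1}\in B_-(k)v_{m-1}B$ by induction, and so $\ell_m\in B(k)v_{m-1}B$. If $m<e$, Lemma \ref{lem:cells} allows us to choose $b$ so that the new $\ell_m$ lies in $B_-(k)v_mB$. If $m=e$, we choose $b$ so that the new $\ell_e$ equals $vuB$. The resulting flag satisfies \eqref{eq:flag}, and Lemma \ref{lem:flag} applies.
\end{proof}

\begin{cor}\label{cor:formal}
Let $w=z^\nu u$.
\begin{enumerate}
\item The element $w$ is admissible if and only if $\rho(w)<\infty$.
\item For every $v\in W$ with $v\nu=\mu$, we have $d(v,vu)\le\rho(w)$.
\item If $u=u_1u_2$, then $\rho(w)\le\rho(z^\nu u_1)+\rho(z^{u_1^{-1}\nu}u_2)$.
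\item We have $\rho(w^{-1})=\rho(w)$, where the left side is taken for the conjugacy class of $-\mu$.
\end{enumerate}
\end{cor}
\begin{proof}
Every $e\ge1$ occurs, for example for $R=\cO[t]/(t^e-\pi)$. Since $M$ is flat, each point of its special fiber lifts to some $R$ after a field extension. This gives (1). Part (2) is Step 2 above with $e=\rho(w)+1$. Part (3) follows from (2) by concatenating paths.

For (4), translate \eqref{eq:flag} by $v^{-1}$. It then asks for a flag $\ell$ with $\red(\ell)=B$ and $\red(\nu(t)^{-e}\ell)=uB$. Given such a flag, $u^{-1}\nu(t)^{-e}\ell$ solves the same problem for $w^{-1}=z^{-u^{-1}\nu}u^{-1}$.
\end{proof}

\subsection{Bounds in all types}
From now on $\Phi$ is irreducible and $\mu$ is not central. Put
\[
N(G,\mu)=1+\max\{\rho(w)\mid w\text{ admissible}\}.
\]
This depends only on $\Phi$ and on the image of $\mu$ in the adjoint group. Every admissible cell lies in $M$ and has a $k$-point. So by Theorem \ref{thm:criterion}, the map $M(R)\to M(k)$ is surjective if and only if $e\ge N(G,\mu)$.

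Let $\nu_0=w_0\mu$. There is a unique simple root $\alpha_1$ with $\langle\alpha_1,\nu_0\rangle\ne0$, and the diagram automorphism $-w_0$ takes it to the node of $\mu$.

\begin{prop}\label{prop:lower}
Let $\alpha_1,\dots,\alpha_m$ be distinct simple roots forming a path in the Dynkin diagram, with $\alpha_1$ as above. Then $w=z^{\nu_0}s_{\alpha_1}\cdots s_{\alpha_m}$ has $\rho(w)=m$.
\end{prop}
\begin{proof}
Put $u=s_{\alpha_1}\cdots s_{\alpha_m}$ and $\nu_j=s_{\alpha_j}\nu_{j-1}$. If $\nu_j=\nu_0+\alpha_1^\vee+\dots+\alpha_j^\vee$ and $1\le j<m$, then $\langle\alpha_{j+1},\nu_j\rangle=\langle\alpha_{j+1},\alpha_j^\vee\rangle$. This number is negative, hence equal to $-1$. So the formula for $\nu_j$ holds for all $j$ by induction. Let $v\in\LW$ satisfy $v\nu_0=\mu$. The elements $v_j=vs_{\alpha_1}\cdots s_{\alpha_j}$ then form a path from $v$ to $vu$.

This path is the only one. Indeed, any path gives positive roots $\gamma_i$ with $u=s_{\gamma_1}\cdots s_{\gamma_l}$ and $\sum\gamma_i^\vee=\sum\alpha_j^\vee$. The fixed space of $u$ has codimension $m$, so $l\ge m$. Comparing heights, we see that the $\gamma_i$ are the $\alpha_j$ in some order. The order is forced, since $u$ has only one reduced word.

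The $j$-th label is $-v_{j-1}\alpha_j$ and the next one is $-v_{j-1}(\alpha_j+\alpha_{j+1})$. The former minus the latter is $v_{j-1}\alpha_{j+1}=v\alpha_{j+1}$. This root lies in $\Phi_L$ because $\langle\alpha_{j+1},\nu_0\rangle=0$, and it is positive because $v\in\LW$. By \eqref{eq:order} the labels decrease, so each run contains at most one edge.
\end{proof}

\begin{prop}\label{prop:coxeter}
We have $N(G,\mu)\le h$, where $h$ is the Coxeter number of $\Phi$.
\end{prop}
\begin{proof}
Let $v\in\LW$ and suppose that there is a path from $v$ to $v'$, so that $v'\le v$. Take a reduced word $v=s_{a_1}\cdots s_{a_m}$, with roots $\delta_i$ as in Lemma \ref{lem:order}. Put $x_0=v'$, and let $x_i$ be the shorter of $x_{i-1}$ and $s_{a_i}x_{i-1}$. By the lifting property of the Bruhat order, $x_i\le s_{a_{i+1}}\cdots s_{a_m}$, so $x_m=1$.

Let $v_i=s_{a_1}\cdots s_{a_i}x_i$. If $x_i\ne x_{i-1}$, then $v_i=v_{i-1}$. Otherwise $v_{i-1}=s_{\delta_i}v_i$ and $v_i^{-1}\delta_i=-x_i^{-1}a_i<0$. We obtain a path from $v_m=v$ to $v_0=v'$ whose labels form a subsequence of $\delta_m,\dots,\delta_1$.

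The sum of two roots in $\Psi$ is never a root. So two distinct roots in $\Psi$ are either orthogonal or differ by an element of $\Phi_L$. By Lemma \ref{lem:order}, any two non-orthogonal labels of our path appear in order of strictly decreasing height. By Remark \ref{rem:orth} we can sort the whole path by decreasing height, and then arrange the labels of each height into one run. There are only $h-1$ heights.
\end{proof}

For $E_6$ and $E_7$, these two propositions give the bounds stated in the introduction.

\section{Run Numbers in the Classical Cases}\label{sec:classical}
The goal of this section is to show that Proposition \ref{prop:lower} is sharp in the classical types.

\begin{thm}\label{thm:classical}
If $\Phi$ is classical, then $N(G,\mu)$ is given by the table in Theorem \ref{thm:intro1}.
\end{thm}

The lower bounds follow from Proposition \ref{prop:lower}. The upper bounds are Propositions \ref{prop:C}, \ref{prop:A}, \ref{prop:quadric} and \ref{prop:spin}.

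\subsection{Paths as motions of tokens}
In type $A_{n-1}$, the group $W$ permutes the \textit{positions} $1,\dots,n$. In types $B_n$, $C_n$ and $D_n$, it permutes the positions $1,\dots,2n$ and commutes with the \textit{mirror} $a\mapsto\ov a=2n+1-a$. In these types we put $\eps_{\ov a}=-\eps_a$ and call $|a|=\min(a,\ov a)$ the \textit{index} of $a$. In type $A$ an index is just a position. Up to positive scalars, the positive roots are the $\eps_a-\eps_b$ with $a<b$, where $b\ne\ov a$ in type $D$.

Let $w=z^\nu u$ and $\sigma=u^{-1}$. At each position $x$ we place a token of \textit{value} $\nu_x=\langle\eps_x,\nu\rangle$. We call it \textit{token $x$}, also after it has moved. A \textit{move} $(a,b)$, for $a<b$, exchanges the tokens at $a$ and $b$. Outside type $A$ it also exchanges the tokens at $\ov b$ and $\ov a$, if this is a different pair. The move is allowed when the token at $a$ has smaller value than the token at $b$, and $b\neq\ov a$ in type $D$.

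Let $v\in\LW$ satisfy $v\nu=\mu$. By the second description of edges, a path from $v$ to $vu$ is a sequence of moves bringing each token $x$ to position $\sigma(x)$. A move in which token $x$ goes right and is exchanged with token $y\ne\ov x$ has label
\[
\beta(x,y)=v(\eps_y-\eps_x).
\]
Consecutive moves on disjoint sets of indices have orthogonal labels. If $\nu_{y'}=\nu_y$ and $\eps_{y'}-\eps_y$ is a positive root, then $v$ maps this root into $\Phi_L^+$. So \eqref{eq:order} gives
\begin{equation}\label{eq:partner}
\beta(x,y)\prec\beta(x,y')\qquad\text{if }y'<y,\ |y'|\ne|y|\text{ and }\nu_{y'}=\nu_y.
\end{equation}

After some moves, what remains to be done is again a problem of this kind, which we call the \textit{remainder} $w'$. By Corollary \ref{cor:formal}(2), the remainder can be carried out in $\rho(w')$ further runs. Replacing $w$ by $w^{-1}$ reverses time and replaces $\sigma$ by $\sigma^{-1}$. By Corollary \ref{cor:formal}(4), this does not change the run number.

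In types $A$ and $C$, and for the half-spin cocharacters $\omega_{n-1}^\vee,\omega_n^\vee$ of $D_n$, only two values occur. Tokens of the smaller value can only go right and are called \textit{right-movers}. The others are \textit{left-movers}. We say that $w$ is \textit{monotone} if $\sigma(x)\ge x$ for all right-movers and $\sigma(x)\le x$ for all left-movers. Admissible elements are monotone; in types $A$ and $C$ this is the permissibility condition of Kottwitz and Rapoport (\cite{KR}). An index $j$ is \textit{active} if $\sigma(j)\ne j$. Tokens at inactive indices do not move in any path.

\begin{ex}
In type $A_3$, let $\nu=(0,0,1,1)$ and let $\sigma$ be the cycle $1\mapsto3\mapsto2\mapsto4\mapsto1$. It is realized by the moves $(2,3),(3,4),(1,3)$, whose labels decrease. It is also realized by $(2,4),(1,2),(2,3)$, whose last two labels are $\beta(1,4)\prec\beta(1,3)$. The second path has two runs, so this stratum lifts whenever $e\ge3$.
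\end{ex}

\subsection{The symplectic case}

\begin{prop}\label{prop:C}
In type $C_n$, a monotone element $w$ with $c$ active indices has $\rho(w)\le c$. In particular $N(G,\mu)\le n+1$.
\end{prop}
\begin{proof}
We use induction on $c$, the case $c=0$ being clear. Let $j$ be the smallest active index, and put $p=\sigma^{-1}(j)$ and $q=\sigma(j)$. Then $p,q>j$, so token $j$ is a right-mover and token $p$ is a left-mover. Passing to $w^{-1}$ interchanges $p$ and $q$, so we may assume $p\le q$.

Make the move $(j,p)$. Token $p$ arrives at its target, and token $j$ is now at $p\le q$. The mirror tokens behave symmetrically. So the remainder is monotone. The index $j$ is inactive for it, and no index has become active. Hence $\rho(w)\le1+(c-1)$.
\end{proof}

Together with Theorem \ref{thm:criterion} and Proposition \ref{prop:lower}, this proves Li's conjecture.

\subsection{The linear case}
Let $G=\GL_n$ and $\mu=(1^r,0^{n-r})$. We use the cyclic symmetry of $M$ to remove two indices in a single run. To a monotone $w$ we attach the bounded affine permutation (cf.\ \cite{KLS})
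\[
f(j)=\sigma(j)+n\nu_j\quad(1\le j\le n),\qquad f(j+n)=f(j)+n.
\]
Monotonicity means that $J(j):=f(j)-j$ lies in $[0,n]$.

\begin{lem}\label{lem:rotate}
The run number does not change when $f$ is replaced by $j\mapsto f(j+1)-1$.
\end{lem}
\begin{proof}
Extend the standard basis by $e_{j+n}=z^{-1}e_j$, and let $\Lambda_j$ be the $\cO[z]$-lattice spanned by the $e_i$ with $i\le j$. Then $w^{-1}e_j=e_{f(j)}$. The scheme $M$ is the closure of the generic fiber in the scheme of periodic chains $\mathcal L_\bullet$ with $(z-\pi)\Lambda_j\subset\mathcal L_j\subset\Lambda_j$ and $\Lambda_j/\mathcal L_j$ locally free of rank $r$. Define $\tau$ by $\tau e_j=e_{j+1}$. Then $(\mathcal L_j)\mapsto(\tau^{-1}\mathcal L_{j+1})$ is an automorphism of $M$ taking $w\Lambda_\bullet$ to $\tau^{-1}w\tau\Lambda_\bullet$. Now apply Theorem \ref{thm:criterion}.
\end{proof}

Place the positions on a circle, and let the \textit{arc} of $j$ run forward from $j$ to $\sigma(j)$, with length $J(j)$. By Lemma \ref{lem:rotate}, we may cut the circle at any of its $n$ gaps to recover a row of tokens. An active $j$ is a left-mover for a given cut if and only if the cut lies on its arc. Let $a$ and $b$ be the numbers of active left-movers and active right-movers. They do not depend on the cut, because
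\begin{equation}\label{eq:sumJ}
\sum_{j\text{ active}}J(j)=an.
\end{equation}

\begin{prop}\label{prop:A}
A monotone element has $\rho(w)\le\max(a,b)$. In particular $N(G,\mu)\le\max(r,n-r)+1$.
\end{prop}
\begin{proof}
We use induction on $a+b$, and assume $a+b>0$. If $\sigma$ has a cycle of length two, one move completes this cycle and lowers both $a$ and $b$. So assume there is none. For an active $j$, the number $S(j)=J(\sigma^{-1}j)+J(j)$ is then different from $n$. Call $j$ \textit{short} if $S(j)<n$ and \textit{long} if $S(j)>n$. This does not depend on the cut.

\textit{Step 1. Removing one index.} Suppose that $j$ is short and is a left-mover for the chosen cut. Put $p=\sigma^{-1}(j)$. Then $S(j)=\sigma(j)-p+n+n\nu_p<n$ forces $\nu_p=0$ and $\sigma(j)<p<j$. The move $(p,j)$ brings token $p$ to its target and leaves token $j$ to the right of its own target. So the remainder is monotone, with invariants $(a,b-1)$. In the same way, if $j$ is a long right-mover, the move $(j,\sigma^{-1}j)$ leaves a monotone remainder with invariants $(a-1,b)$.

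By \eqref{eq:sumJ}, the average of $S(j)$ is $2an/(a+b)$. If $a<b$, there is a short index. We cut on its arc and conclude by induction. If $a>b$, there is a long index, and we cut outside its arc.

\textit{Step 2. The case $a=b$.} Now both short and long indices occur. It suffices to find a cut, a short left-mover $i$, and a long right-mover $j$, such that $i\ne\sigma^{\pm1}(j)$. The two moves of Step 1 are then disjoint, so they form one run, and they lower both $a$ and $b$.

Suppose that no such choice exists. We may assume that there are at most $a$ long indices. In the other case, one interchanges short and long, left and right, and arcs and their complements in what follows. For any cut, each nontrivial cycle of $\sigma$ contains a left-mover and a right-mover. Hence some cycle contains both short and long indices, since otherwise we could take $i$ and $j$ in different cycles.

Let $j$ be any long index such that $\sigma(j)$ is short. The arcs of $j$ and $\sigma(j)$ have total length less than $n$, so we can cut outside both. Then $j$ and $\sigma(j)$ are right-movers. At most $a-1$ of the $a$ left-movers are long, and by assumption the only possible short left-mover is $\sigma^{-1}(j)$. It follows that there are exactly $a$ long indices, that $\sigma^{-1}(j)$ is short, and that every long index other than $j$ is a left-mover.

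In particular, each nontrivial cycle contains a short index. We have also shown that a long index followed by a short one is preceded by a short one. Therefore no two long indices are consecutive in a cycle, and $\sum_{j\text{ long}}S(j)\le an$ by \eqref{eq:sumJ}. This is impossible, since the sum has $a$ terms and each exceeds $n$.
\end{proof}

\subsection{The case of quadrics}
Let $\mu=\omega_1^\vee$ in type $B_n$ or $D_n$. One token has value $-1$, its mirror has value $1$, and the others have value $0$. A path is determined by the positions $a_0<a_1<\dots<a_l$ visited by the token of value $-1$. Every increasing sequence is allowed, except that consecutive terms may not be mirrors in type $D$. Write $H(a_0,\dots,a_l)$ for the resulting permutation of positions. Thus $H(a,b)$ is a reflection. We put $\theta_a=H(a,\ov a)$ for the transposition of $a$ and $\ov a$.

\begin{lem}\label{lem:rewrite}
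Let $i<j\le n$, and let $A$ be an increasing sequence, possibly empty, of positions strictly between $j$ and $\ov j$. Then
\[
H(i,j,A,\ov j,\ov i)=H(i,A,\ov i)\quad\text{and}\quad H(i,j,A,\ov i)=H(i,A,\ov j,\ov i).
\]
\end{lem}
\begin{proof}
Let $A'$ be a nonempty increasing sequence strictly between $i$ and $\ov i$, with first term $a$ and last term $b$. The permutation $H(A')$ fixes $i$ and sends $a$ to $b$, so
\begin{equation}\label{eq:H}
H(i,A',\ov i)=H(b,\ov i)H(A')H(i,a)=H(A')H(a,\ov i)H(i,a)=H(A')\theta_i\theta_a.
\end{equation}
Suppose that $A$ is nonempty, with first term $a$. By \eqref{eq:H}, both sides of the first identity equal $H(A)\theta_i\theta_a$. The two sides of the second are $H(A)H(j,a)\theta_j\theta_i$ and $H(A)H(a,\ov j)\theta_a\theta_i$. They agree, because $H(j,a)\theta_j$ and $H(a,\ov j)\theta_a$ both send $j$ to $\ov a$ and $a$ to $j$. If $A$ is empty, both sides of the first identity equal $\theta_i$, and both sides of the second equal $\theta_i\theta_j$.
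\end{proof}

\begin{prop}\label{prop:quadric}
For $\mu=\omega_1^\vee$, an admissible element has $\rho(w)\le n$ in type $B_n$, and $\rho(w)\le n-1$ in type $D_n$.
\end{prop}
\begin{proof}
Choose a path $a_0<\dots<a_l$ for $w$ with $l$ minimal. Call an index $i$ \textit{double} if both $i$ and $\ov i$ are visited. If $c$ indices are visited and $m$ of them are double, then $l=c+m-1$.

Let $i$ be a double index which is not the largest visited index, and let $j$ be the next visited index. By minimality and the first identity of Lemma \ref{lem:rewrite}, $j$ is not double. By the second identity we may assume, for all such $i$, that the visited position of index $j$ is $\ov j$. Both rewritings preserve the restriction in type $D$.

We claim that the two consecutive moves into $\ov j$ and into $\ov i$ can be made into one run. The first has label $\beta(a_0,\ov j)$. Let $a$ be the position visited right after $i$. The move $(i,a)$ put token $a$ at $i$ and token $\ov a$ at $\ov i$, so the second label is $\beta(a_0,\ov a)$. If $a=\ov j$, the two labels are orthogonal. Otherwise $|a|>j$, so $\ov a<\ov j$ and the labels increase by \eqref{eq:partner}.

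These pairs of moves are disjoint for different $i$. There are at least $m-1$ of them, so $\rho(w)\le l-(m-1)=c\le n$. In type $D$ the largest visited index cannot be double. There are then $m$ pairs, and $\rho(w)\le c-1\le n-1$.
\end{proof}

\subsection{The half-spin case}
Let $\mu$ be $\omega_{n-1}^\vee$ or $\omega_n^\vee$ in type $D_n$. We treat the two classes together. We say that $\sigma$ \textit{preserves} a set of indices if it preserves the set of positions with those indices. We call $w$ \textit{even} if, whenever $\sigma$ preserves $\{1,\dots,j\}$, the number of $i\le j$ with $\sigma(i)>n$ is even. This is a parity condition of the kind studied by Smithling (\cite{Sm}).

An admissible element is even. Indeed, suppose that $\sigma$ preserves $\{1,\dots,j\}$. A token which leaves the interval strictly between $j$ and $\ov j$ can never return, so no token leaves it. The restriction of $\sigma$ to the indices $1,\dots,j$ is therefore a product of reflections of type $D$.

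As inactive indices play no role, we ignore them and number the active ones $1,\dots,c$. We call $w$ \textit{exceptional} if $c=3$, $\sigma(2)=\ov2$, and $\sigma(1)=\ov p$, where $p=\sigma^{-1}(1)$ has index $3$. For right-movers $x$ and $y$ we abbreviate $\beta(x,\ov y)=\beta(y,\ov x)$ to $\{x,y\}$. Disjoint pairs are orthogonal, and \eqref{eq:partner} becomes
\begin{equation}\label{eq:pairs}
\{x,y\}\prec\{x,y'\}\qquad\text{for }y<y'.
\end{equation}

\begin{prop}\label{prop:spin}
Let $w$ be monotone and even, with $c\ge1$ active indices. Then $\rho(w)\le 3$ if $w$ is exceptional, and $\rho(w)\le c-1$ otherwise. In particular $N(G,\mu)\le n$ for $n\ge4$.
\end{prop}
\begin{proof}
Put $p=\sigma^{-1}(1)$ and $q=\sigma(1)$. An exceptional element is realized by the moves $(2,p),(1,2),(2,\ov p)$. If $x_1,x_2,x_3$ denote the right-movers at its three active indices, taken in increasing order of index, the labels are
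\begin{equation}\label{eq:exc}
\{x_2,x_3\},\quad\{x_1,x_3\},\quad\{x_1,x_2\}.
\end{equation}
Assume now that $w$ is not exceptional, and use induction on $c$. Evenness gives $|p|,|q|\ne1$. Let $j\ge1$ be maximal such that $\sigma$ preserves $\{2,\dots,j\}$. Then $|p|,|q|>j$.

\textit{Case 1. Some $i\in\{2,\dots,j\}$ has $\sigma(i)\ne\ov i$.} Take $i$ minimal. Then $\sigma^{-1}(i)$ and $\sigma(i)$ have indices in $\{i+1,\dots,j\}$. Passing to $w^{-1}$ if necessary, assume $\sigma^{-1}(i)\le\sigma(i)$, and make the move $(i,\sigma^{-1}(i))$. As in Proposition \ref{prop:C}, the remainder $w'$ is monotone and has fewer active indices. The index $1$ is still active. A nonempty initial segment of indices preserved by the remainder contains $|q|>j$, so it contains both indices of our move. Hence $w'$ is even.

Induction gives $\rho(w)\le c-1$, unless $c=4$ and $w'$ is exceptional. In that situation $j=3$, $i=2$, $\sigma(3)=2$, $\sigma(2)=\ov3$, and $q=\ov p$ has index $4$. Then $w$ is realized by the moves $(2,p),(1,2),(2,3),(3,\ov p)$, with labels
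\[
\{2,\ov p\},\qquad\{1,\ov p\}\prec\{1,\ov3\},\qquad\{1,2\}.
\]
This path has three runs, as required.

\textit{Case 2. We have $\sigma(i)=\ov i$ for all $i\in\{2,\dots,j\}$.} Put $p'=p$ if $j$ is odd and $p'=\ov p$ if $j$ is even. If $j$ is odd we may assume $p\le q$, after passing to $w^{-1}$.

\textit{Step 2.1. Three groups of moves.} If $j=1$, let (B) be the single move $(1,p)$, and let (A) and (C) be empty. If $j\ge2$, put $s=\lfloor j/2\rfloor$ and define:
\begin{itemize}
\item[(A)] Token $p$ moves successively to the positions $2s,2s-2,\dots,2$.
\item[(B)] Make the move $(1,2)$, and for each odd $i$ with $3\le i\le j$ exchange token $i$ with token $\ov{i-1}$.
\item[(C)] Token $1$ moves from position $2$ successively to the positions $3,\dots,j,p'$.
\end{itemize}
After (A), token $2s$ is at $p$, and each token $i$ with $i$ even and $i<2s$ is at $i+2$. So the moves in (B) are allowed and involve disjoint indices. After (B), token $p$ is at $1$, token $1$ is at $2$, and tokens $\ov2,\dots,\ov j$ are at $3,\dots,j,p'$, in this order. Hence (C) is allowed, and its labels are $\{1,2\}\prec\dots\prec\{1,j\}$. After (C), all positions of index at most $j$ hold their final tokens, and token $1$ is at $p'$.

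The three groups take one run if $j=1$ and at most $s+2$ runs if $j\ge2$. This is at most $j$, except that it is $3$ for $j=2$.

\textit{Step 2.2. The remainder.} Let $\sigma'$ be the signed permutation which fixes the positions of index at most $j$, sends $p'$ to $q$, and agrees with $\sigma$ on the positions of all indices other than $1,\dots,j,|p|$. If $p'\le q$, we carry out $\sigma'$ after (C), when the right-mover $1$ is at $p'$. If $q<p'$, then $j$ is even. In this case we carry out $\sigma'$ between (B) and (C), when the left-mover $\ov j$ is at $p'$, and we let (C) end at $q$ instead of $p'$. Either way the result is $\sigma$, and the problem $w'$ of carrying out $\sigma'$ is monotone.

It is also even. Suppose that $\sigma'$ preserves $\{1,\dots,i\}$ with $i>j$. If $i<|p|$, then $\sigma$ preserves $\{2,\dots,i\}$, contrary to the choice of $j$. So $i\ge|p|$. Then $\sigma$ and $\sigma'$ differ by reflections of type $D$ on indices at most $i$, and the parity is the same for both.

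Let $c'\le c-j$ be the number of active indices of $w'$. If $c'=0$, then $c=j+1$, and $j\ne2$ because $w$ is not exceptional. So $\rho(w)\le j=c-1$.

Assume $c'>0$. Then one run can be saved when $j=2$. If $w'$ comes after (C), the single label $\{1,2\}$ of (C) precedes all labels used for $w'$, by \eqref{eq:pairs}. If $w'$ comes right after (B), the single label $\{1,\ov p\}$ of (B) is orthogonal to all of them. In both cases this move joins the first run of $w'$. Thus $\rho(w)\le j+\rho(w')$ for every $j$. Induction finishes the proof unless $w'$ is exceptional and $c=j+3$.

\textit{Step 2.3. An exceptional remainder.} It remains to carry out the three moves \eqref{eq:exc} for $w'$ at the cost of two runs. Since $c'=c-j$, the index $|p|$ is active for $w'$. The right-mover at this index is token $1$ or token $j$, so it is the smallest of the three tokens $x_1,x_2,x_3$.

If it is $x_2$, the first two labels in \eqref{eq:exc} increase. If it is $x_3$, the last two increase. If it is $x_1$, the first move involves only indices which (A), (B) and (C) have not touched before it. By Remark \ref{rem:orth} this move can be absorbed into the first run of the whole path, and two moves are left. In each case the saving for $j=2$ still applies, and $\rho(w)\le j+2=c-1$.
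\end{proof}

This completes the proof of Theorem \ref{thm:classical}.

\begin{rem}
For $p$-adic rings with finite residue fields, a uniform bound at Iwahori level is also one at every parahoric level (\cite[Lemma 2.3]{Li}). So the numbers in Theorem \ref{thm:intro1} suffice at all parahoric levels, although they need not be optimal there.
\end{rem}

\section{Application to Abelian Varieties}\label{sec:av}
In this section we transfer the criterion to Siegel modular varieties. Let $\cO=\ZZ_p$, $G=\GSp_{2g}$ and $\mu=(1^g,0^g)$. Let $\mathcal A$ be the moduli scheme over $\ZZ_p$ of principally polarized abelian varieties of dimension $g$, with Iwahori level structure at $p$ and a sufficiently small level structure away from $p$.

We use three known facts.
\begin{itemize}
\item There is a diagram $\mathcal A\leftarrow\widetilde{\mathcal A}\to M$, in which the left arrow is a torsor under a smooth affine group scheme with connected fibers and the right arrow is smooth (\cite{dJ,RZ}; see also \cite{Ha}). The cells $C_w$ induce the Kottwitz--Rapoport strata $\mathcal A_w$ of the special fiber.
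\item The $p$-rank on $\mathcal A_w$, for $w=z^\nu u$, is half the number of fixed points of $u$ on $\{1,\dots,2g\}$ (\cite{GN}).
\item The stratum $\mathcal A_w$ is nonempty for every admissible $w$. This is due to Genestier; see \cite{Ha}.
\end{itemize}
Conventions for labeling the strata differ by an inversion, which changes neither $\rho$ nor the number of fixed points.

\begin{thm}\label{thm:av}
Suppose that $k$ is finite or algebraically closed, and let $x\in\mathcal A_w(k)$ have $p$-rank $f$.
\begin{enumerate}
\item The point $x$ lifts to $\mathcal A(R)$ if and only if $e\ge\rho(w)+1$. In particular, it lifts if $e\ge g-f+1$.
\item If $k$ is algebraically closed, then for each $0\le f\le g$ there is a point of $p$-rank $f$ in $\mathcal A(k)$ which lifts to no $R$ with $e\le g-f$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We argue as in \cite[Lemma 2.1]{Li}. There is a point $\tilde x\in\widetilde{\mathcal A}(k)$ above $x$, by Lang's theorem when $k$ is finite. Both arrows of the diagram are smooth and $R$ is complete. Hence $x$ lifts if and only if $\tilde x$ does, and this holds if and only if the image of $\tilde x$ in $C_w(k)$ lifts to $M(R)$. Now apply Theorem \ref{thm:criterion}. The element $w$ has $g-f$ active indices, so $\rho(w)\le g-f$ by Proposition \ref{prop:C}.

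(2) Take the element $w$ of Proposition \ref{prop:lower} with $m=g-f$. Its finite part is a Coxeter element of type $C_m$, so it moves exactly $2m$ positions. Any point of $\mathcal A_w(k)$ therefore has $p$-rank $f$. By (1), it lifts only when $e\ge g-f+1$.
\end{proof}

\end{document}
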